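\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}\,}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title[Kaplansky's sixth conjecture for blocks]{Kaplansky's sixth conjecture for blocks of finite group schemes and semisolvable Hopf algebras}
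\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplansky's sixth conjecture predicts that the size of a full matrix constituent of a finite-dimensional Hopf algebra divides its dimension. We prove it, with constituents understood as direct factors, for every cocommutative Hopf algebra, in any characteristic and without assuming semisimplicity. In particular, the dimension of a simple projective module over a finite group scheme divides its order. In fact, we show that the same holds for the greatest common divisor of the dimensions of the simple modules in any block. To obtain this, we introduce a relative divisibility property for smash products which is stable under Hopf algebra extensions, and we establish it for restricted enveloping algebras by deforming the smash product over the $p$-centre. Consequently, the theorem of Montgomery and Witherspoon on semisolvable Hopf algebras extends to the non-semisimple and modular setting, where arbitrary basic Hopf algebras are also allowed as factors. Applications include an It\^o theorem for finite group schemes, a bound for their Drinfeld doubles, and the divisibility for all finite tensor categories Morita equivalent to their representation categories.
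\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Frobenius, the degree of an irreducible complex character of a finite group divides the order of the group. The sixth of Kaplansky's conjectures \cite{Kaplansky}, see also \cite{Sommerhauser}, asks for the analogous statement for a finite-dimensional Hopf algebra $H$ over an algebraically closed field $\kk$: the size $d$ of any full matrix constituent $M_d(\kk)$ of $H$ should divide $\dim H$. Work on it has concentrated on semisimple Hopf algebras in characteristic zero, see the survey \cite{DaiDong}. In that setting it was proved by Etingof and Gelaki for quasitriangular Hopf algebras \cite{EG}, by Montgomery and Witherspoon for semisolvable ones \cite{MW}, and by Etingof, Nikshych and Ostrik for weakly group-theoretical ones \cite{ENO}. Such results pass to positive characteristic when $H$ is both semisimple and cosemisimple, by lifting \cite{EGlift}.

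Without semisimplicity, the word ``constituent'' can be read in two ways. If it means a quotient algebra, the conjecture is false already for the group algebra of $SL_2(\mathbb{F}_p)$ in characteristic $p\geq 7$, cf.\ \cite[\S1]{DaiDong}. If it means a direct factor, the conjecture says that \emph{the dimension of a simple projective $H$-module divides $\dim H$}. This is true for all group algebras, because a block of defect zero lifts to characteristic zero. Our purpose is to prove it for all cocommutative Hopf algebras, that is, for all finite group schemes, where to our knowledge it was open, and for a large class of Hopf algebras built from these. We do not settle it for arbitrary $H$.

The obstacle is that a finite group scheme has no ordinary characters. For a restricted enveloping algebra there is a classical substitute, going back to Zassenhaus \cite{Zassenhaus}: the universal enveloping algebra is a deformation of it whose generic fibre is a division algebra. We know of no such deformation for a general infinitesimal group scheme of greater height. We therefore deform one Frobenius layer at a time, with an arbitrary algebra of coefficients. This forces us to consider all blocks, since a simple projective module need not restrict to a semisimple module over a normal subgroup scheme.

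Let us describe the contents in more detail. In Section~\ref{sec:blocks}, we define the \emph{content} $c(B)$ of a block $B$ as the greatest common divisor of the dimensions of its simple modules. We say that $H$ has property (K) if the content of each of its blocks divides $\dim H$, and we introduce a stronger property (F) concerning all smash products $E\# H$. The latter is a block version of the crossed product statement studied in \cite{MW}. We show that (F) is stable under extensions (Proposition~\ref{prop:ext}) and holds for every basic Hopf algebra (Proposition~\ref{prop:basic}). We then give a criterion that bounds the content of a block by means of a generically simple family of modules (Proposition~\ref{prop:family}).

Section~\ref{sec:coc} is devoted to cocommutative Hopf algebras. After relating the blocks of $E\# H$ to those of $E$, we prove (F) for group algebras, using Clifford theory as in \cite{MW}, and for restricted enveloping algebras, using the criterion above (Proposition~\ref{prop:lie}). This yields (F) for all finite group schemes (Theorem~\ref{thm:coc}). Our main result follows: every iterated extension of cocommutative and basic Hopf algebras, and in particular every semisolvable Hopf algebra, satisfies (K), hence Kaplansky's conjecture (Theorem~\ref{thm:main}).

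In Section~\ref{sec:app}, we draw some consequences for a finite group scheme $G$. The content of a block of $G$ divides the index of any commutative normal subgroup scheme, and it is a power of the characteristic when $G$ is infinitesimal (Corollary~\ref{cor:group}). The content of a block of the Drinfeld double $D(G)$ divides $|G|$ (Corollary~\ref{cor:double}). Finally, the divisibility holds throughout the Morita class of $\Rep G$ (Theorem~\ref{thm:morita}), so that it survives dualization, twisting and cocycle deformation.

\section{Results on blocks of smash products}\label{sec:blocks}

Throughout, $\kk$ is an algebraically closed field of characteristic $p\geq0$. Algebras, Hopf algebras and modules are finite-dimensional over $\kk$, except for the deformations appearing in \S\ref{subsec:family} and \S\ref{subsec:lie}. Modules are left modules unless otherwise specified. A \emph{block} of an algebra $A$ is a direct factor $Ae$, where $e$ is a primitive central idempotent. An algebra is \emph{basic} if all its simple modules are one-dimensional. We refer to \cite{Montgomery} for Hopf algebras.

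\subsection{The content of a block}

\begin{definition}
The \emph{content} $c(A)$ of a nonzero algebra $A$ is the greatest common divisor of the dimensions of all simple $A$-modules or, equivalently, of all $A$-modules.
\end{definition}

\begin{lemma}\label{lem:content}
Let $A$ and $A'$ be nonzero algebras.
\begin{itemize}
\item[$i)$] A positive integer $d$ divides $c(A)$ if and only if $A\cong M_d(\Lambda)$ for some algebra $\Lambda$. In particular, $c(A)^2$ divides $\dim A$.
\item[$ii)$] We have $c(A^{\op})=c(A)$ and $c(A\ot A')=c(A)c(A')$. The blocks of $A\ot A'$ are the tensor products of a block of $A$ and a block of $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ The projective cover of a simple module $S$ occurs $\dim S$ times in the regular module. Hence, if $d$ divides $c(A)$, then $A\cong P^{d}$ for some module $P$, and $A\cong M_d(\End_A(P)^{\op})$. Conversely, the diagonal matrix units of $M_d(\Lambda)$ split any module into $d$ subspaces of equal dimension.

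$ii)$ The simple $A^{\op}$-modules are the duals of the simple $A$-modules. The simple $A\ot A'$-modules are the tensor products of simple modules. Lastly, the centre of a tensor product of two blocks is a tensor product of two local commutative algebras, which is local as $\kk$ is algebraically closed.
\end{proof}

Given a Hopf algebra $H$ and a left $H$-module algebra $E$, we regard $E$ and $H$ as subalgebras of the smash product $A=E\# H$. Since the antipode is bijective, both multiplication maps $E\ot H\to A$ and $H\ot E\to A$ are bijective. Thus $A$ is free over $E$ on either side and, for an $E$-module $W$, the induced module
\[
\Ind W:=A\ot_E W\cong H\ot W
\]
has dimension $\dim H\cdot\dim W$.

\begin{definition}
We consider the following properties of a Hopf algebra $H$.
\begin{itemize}
\item[(K)] For every block $B$ of $H$, the content $c(B)$ divides $\dim H$.
\item[(F)] For every left $H$-module algebra $E$ and every block $B$ of $E\# H$, there is a block $C$ of $E$ such that $c(B)$ divides $\dim H\cdot c(C)$.
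\end{itemize}
\end{definition}

\begin{remark}\label{rmk:FK}
Taking $E=\kk$, we see that (F) implies (K). By Lemma~\ref{lem:content}, property (K) says that $d$ divides $\dim H$ whenever $H$ has a nonzero direct factor of the form $M_d(\Lambda)$. The case $\Lambda=\kk$ is Kaplansky's conjecture. Since $H$ is a Frobenius algebra, a simple projective module is also injective, so it is the only simple module in its block. Therefore the direct factors $M_d(\kk)$ correspond exactly to the simple projective modules of dimension $d$.
\end{remark}

\subsection{Cleft extensions}

Let $A$ be a right $H$-comodule algebra and $E=A^{\co H}$. Recall that $E\subseteq A$ is \emph{$H$-cleft} if there is a convolution invertible colinear map $H\to A$. In this case the extension is $H$-Galois, and $A$ is free of rank $\dim H$ as a left and as a right $E$-module, see \cite[\S7.2 and \S8.2]{Montgomery}. We will use Schneider's normal basis theorem \cite{Schneider}: for every surjection $H\to Q$ of finite-dimensional Hopf algebras, the extension $H^{\co Q}\subseteq H$ is $Q$-cleft.

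The next lemma relies on the well-known fact that a cocycle can be removed by passing to matrices.

\begin{lemma}\label{lem:cleft}
Assume that $H$ satisfies \textup{(F)}, and let $E\subseteq A$ be an $H$-cleft extension. For every block $B$ of $A$, there is a block $C$ of $E$ such that $c(B)$ divides $\dim H\cdot c(C)$.
\end{lemma}

\begin{proof}
Set $n=\dim H$. The coaction makes $A$ a left $H^*$-module algebra, and $E':=A\# H^*$ is in turn a left $H$-module algebra. As the extension is Galois, $E'\cong\End(A_E)\cong M_n(E)$ by \cite[Theorem 8.3.3]{Montgomery}. By the duality theorem of Blattner and Montgomery \cite{BM}, see also \cite[\S9.4]{Montgomery}, we have $E'\# H\cong M_n(A)$. Apply (F) to the block $M_n(B)$ of $E'\# H$. By Lemma~\ref{lem:content}, we get a block $C$ of $E$ such that $n\,c(B)$ divides $n\cdot n\,c(C)$.
\end{proof}

If $K$ is a normal Hopf subalgebra of $H$ and $Q=H/HK^+$, we call $H$ an \emph{extension} of $Q$ by $K$. Then $H^{\co Q}=K$ and $\dim H=\dim K\cdot\dim Q$.

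\begin{proposition}\label{prop:ext}
Let $H$ be an extension of $Q$ by $K$. If $K$ and $Q$ satisfy \textup{(F)}, then so does $H$.
\end{proposition}

\begin{proof}
Let $E$ be a left $H$-module algebra. Then $E\# H$ is a right $Q$-comodule algebra whose coinvariants are $E\# K$. A convolution invertible colinear map $Q\to H$ remains such after composition with the inclusion $H\to E\# H$. Hence $E\# K\subseteq E\# H$ is $Q$-cleft. Given a block $B$ of $E\# H$, Lemma~\ref{lem:cleft} provides a block $B'$ of $E\# K$ such that $c(B)$ divides $\dim Q\cdot c(B')$. Property (F) for $K$ provides a block $C$ of $E$ such that $c(B')$ divides $\dim K\cdot c(C)$. Thus $c(B)$ divides $\dim H\cdot c(C)$.
\end{proof}

\subsection{Basic Hopf algebras}

A Hopf algebra is basic precisely when its dual is pointed. All commutative Hopf algebras are basic.

\begin{lemma}\label{lem:orbit}
Let $H$ be a basic Hopf algebra, let $(A,\rho)$ be a right $H$-comodule algebra and let $B$ be a block of $A$. There is a nonzero coinvariant central idempotent $f\in A$ such that every block of $Af$ is isomorphic to $B$.
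\end{lemma}

\begin{proof}
The group of algebra maps $\chi:H\to\kk$ acts on $A$ through the automorphisms $(\id\ot\chi)\rho$. Let $f$ be the sum of the distinct conjugates of the identity element of $B$. It is a central idempotent, and all blocks of $Af$ are isomorphic to $B$.

Set $x=\rho(f)-f\ot1$. Then $(\id\ot\chi)(x)=0$ for all $\chi$. Since $H$ is basic, this means that $x\in A\ot\rad H$, so $x$ is nilpotent. On the other hand, $f\ot 1$ is central, so $x$ is a difference of commuting idempotents and $x^3=x$. Hence $x=0$.
\end{proof}

\begin{proposition}\label{prop:basic}
Every basic Hopf algebra $H$ satisfies \textup{(F)}.
\end{proposition}

\begin{proof}
Let $B$ be a block of $A=E\# H$ and take $f$ as in Lemma~\ref{lem:orbit}. Then $c(B)=c(Af)$, and $f$ is a central idempotent of $A^{\co H}=E$. Choose a block $C$ of $Ef$. For every $C$-module $W$, the element $f$ acts as the identity on $\Ind W$, so $c(Af)$ divides $\dim H\cdot\dim W$. We conclude by taking the greatest common divisor over $W$.
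\end{proof}

\subsection{Generically simple families}\label{subsec:family}

The following criterion replaces the use of ordinary characters. Its proof follows the pattern of the lifting of blocks in Brauer's theory, with a power series ring in place of a ring of $p$-adic integers.

\begin{proposition}\label{prop:family}
Let $Z=\kk[z_1,\dots,z_n]$ be a polynomial ring with fraction field $F$, and set $\m=(z_1,\dots,z_n)$. Let $R$ be a $Z$-algebra which is finitely generated as a $Z$-module. Let $M$ be an $R$-module which is free of finite rank $r$ over $Z$, and assume that $M\ot_ZF$ is a simple $R\ot_ZF$-module. If $B$ is a block of $R/\m R$ acting nontrivially on $M/\m M$, then $c(B)$ divides $r$.
\end{proposition}

\begin{proof}
Let $e$ be the identity element of $B$ and let $d=c(B)$. Set $\widehat Z=\kk[[z_1,\dots,z_n]]$, $\widehat R=R\ot_Z\widehat Z$ and $\widehat M=M\ot_Z\widehat Z$. The ring $\widehat R$ is $\m$-adically complete and $\widehat R/\m\widehat R=R/\m R$. Hence finite families of orthogonal idempotents lift from $R/\m R$ to $\widehat R$. Moreover, two idempotents of $\widehat R$ generate isomorphic left ideals as soon as their reductions do. For both facts see \cite[\S21]{Lam}.

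Lift $e$ to an idempotent $\hat e$. The $\widehat Z$-modules $\hat e\widehat R(1-\hat e)$ and $(1-\hat e)\widehat R\hat e$ are direct summands of $\widehat R$, and they vanish modulo $\m$ because $e$ is central. By Nakayama's lemma they are zero, so $\hat e$ is central.

By Lemma~\ref{lem:content}, we have $B\cong M_d(\Lambda)$. Lift its $d$ diagonal matrix units to orthogonal idempotents of $\widehat R\hat e$. Their sum is congruent to $\hat e$ modulo $\m$, hence equal to $\hat e$, and they generate isomorphic left ideals. Therefore $\widehat R\hat e$ is a ring of $d\times d$ matrices over some $\widehat Z$-algebra.

Let $\Omega$ be an algebraically closed field containing $\widehat Z$, and write $R_\Omega=R\ot_Z\Omega$ and $M_\Omega=M\ot_Z\Omega$. By assumption, $\hat e\widehat M$ is a nonzero direct summand of the free $\widehat Z$-module $\widehat M$. Thus $\hat eM_\Omega$ is a nonzero $R_\Omega$-submodule of $M_\Omega$, and it contains a simple submodule $S$. Since $S$ is a unital module over the matrix ring $R_\Omega\hat e$, the integer $d$ divides $\dim_\Omega S$.

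It remains to see that $\dim_\Omega S$ divides $r$. The image $\overline R$ of $R\ot_ZF$ in $\End_F(M\ot_ZF)$ is a finite-dimensional $F$-algebra with a faithful simple module. Hence it is central simple, say of degree $t$, over a finite field extension $L$ of $F$. On any simple $\overline R\ot_F\Omega$-module, the field $L$ acts through an $F$-embedding $L\to\Omega$, by Schur's lemma. Such a module is then a simple module over $\overline R\ot_L\Omega\cong M_t(\Omega)$. Consequently, every composition factor of $M_\Omega$ has dimension $t$. In particular, $\dim_\Omega S=t$ divides $\dim_\Omega M_\Omega=r$.
\end{proof}

Note that the extension $L/F$ is not required to be separable, and that $R_\Omega$ need not be semisimple.

\section{Results on cocommutative Hopf algebras}\label{sec:coc}

Cocommutative Hopf algebras are built from two kinds of pieces: group algebras $\kk\Gamma$ of finite groups and, when $p>0$, restricted enveloping algebras $u(\g)$ of restricted Lie algebras. We start with an observation that applies to both.

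\subsection{Blocks and induced modules}

Let $H$ be either $\kk\Gamma$ or $u(\g)$, and in the second case set $\Gamma=\{1\}$. Let $E$ be a left $H$-module algebra and $A=E\# H$. For $\gamma\in\Gamma$ and an $E$-module $W$, we denote by ${}^\gamma W$ the space $W$ on which $a\in E$ acts as $\gamma^{-1}\cdot a$. Then $\Ind{}^\gamma W\cong\Ind W$.

If $W$ is simple, then every composition factor of $\Ind W$ as an $E$-module has the form ${}^\gamma W$. For $\kk\Gamma$, this is clear from the decomposition $\Ind W=\bigoplus_\gamma\gamma\ot W$. For $u(\g)$, we have
\begin{equation}\label{eq:comm}
xa-ax=x\cdot a\in E\qquad(x\in\g,\ a\in E).
\end{equation}
Hence the standard filtration of $u(\g)$ induces a filtration of $\Ind W=u(\g)\ot W$ by $E$-submodules whose layers are direct sums of copies of $W$.

For a normal subgroup of a finite group, the next lemma is a familiar fact about covering of blocks, cf.\ \cite[Chapter 9]{Navarro}.

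\begin{lemma}\label{lem:cover}
In the above setting, let $B=Ae$ be a block of $A$. There is a block $C$ of $E$ such that $e\Ind W\neq0$ for every simple $C$-module $W$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of isomorphism classes of simple $E$-modules $W$ with $e\Ind W\neq0$. It is stable under $\Gamma$. A simple $B$-module $V$ contains a simple $E$-submodule $W$, and is then a quotient of $\Ind W$. Thus $W\in\mathcal W$, and all $E$-composition factors of $V$ are conjugate to $W$. It follows that $\mathcal W$ is nonempty and contains the $E$-composition factors of every $B$-module.

Fix $W\in\mathcal W$. Being a direct summand of $A$, the block $B$ is projective as a left and as a right $E$-module. In particular, the left $B$-module $B^*$ is injective over $E$. Since
\[
\Hom_E(W,B^*)\cong(B\ot_EW)^*=(e\Ind W)^*\neq0,
\]
the injective hull of $W$ embeds in $B^*$. So its composition factors lie in $\mathcal W$.

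Next, the nonzero module $e\Ind W$ has a simple quotient over $E$, necessarily of the form ${}^\gamma W$. As $e\Ind W$ is a quotient of a direct sum of copies of $B$, we get $\Hom_E(B,{}^\gamma W)\neq0$. Left multiplication by $\gamma$ is an isomorphism of $E$-modules ${}^\gamma B\to B$, whence $\Hom_E(B,W)\neq0$. Therefore the projective cover of $W$ is a direct summand of $B$, and its composition factors lie in $\mathcal W$ too.

We have shown that a simple $E$-module $W'$ belongs to $\mathcal W$ whenever $\Ext^1_E(W,W')$ or $\Ext^1_E(W',W)$ is nonzero. The simple modules of a block are connected by nontrivial extensions, so we can take for $C$ the block of $W$.
\end{proof}

Thanks to Lemma~\ref{lem:cover}, property (F) for $H$ will follow once we know that, for every block $B=Ae$ and every simple $E$-module $W$,
\begin{equation}\label{eq:goal}
e\Ind W\neq0\quad\Longrightarrow\quad c(B)\ \text{ divides }\ \dim H\cdot\dim W.
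\end{equation}

\subsection{Group algebras}

We first record a consequence of classical results.

\begin{lemma}\label{lem:twisted}
Let $T$ be a twisted group algebra of a finite group $\Sigma$ over $\kk$. The content of every block of $T$ divides $|\Sigma|$.
\end{lemma}

\begin{proof}
The defining cocycle can be chosen with values in a finite subgroup $\mu$ of $\kk^\times$, whose order is invertible in $\kk$. Then $T$ is a direct factor of the group algebra of a central extension $\widetilde\Sigma$ of $\Sigma$ by $\mu$. Every block of $\kk\widetilde\Sigma$ contains an ordinary irreducible character $\chi$, see \cite[Chapter 3]{Navarro}. Hence it has a module of dimension $\chi(1)$, obtained by reduction modulo $p$ if $p>0$. By Schur's theorem, $\chi(1)$ divides $[\widetilde\Sigma:\mu]=|\Sigma|$.
\end{proof}

\begin{proposition}\label{prop:group}
The group algebra of a finite group $\Gamma$ satisfies \textup{(F)}.
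\end{proposition}

\begin{proof}
We check \eqref{eq:goal}. Set $M=\Ind W$ and $\Sigma=\{\sigma\in\Gamma\mid{}^\sigma W\cong W\}$. We have
\[
T:=\End_A(M)\cong\Hom_E(W,M)=\bigoplus_{\sigma\in\Sigma}\Hom_E(W,\sigma\ot W),
\]
and each summand is one-dimensional. Hence $T$ has a basis $(u_\sigma)_{\sigma\in\Sigma}$ such that $u_\sigma$ maps $\gamma\ot W$ bijectively onto $\gamma\sigma\ot W$ for all $\gamma\in\Gamma$. It follows that $T$ is a twisted group algebra of $\Sigma^{\op}$, and that $M$ is a free $T$-module of rank $[\Gamma:\Sigma]\dim W$.

The element $e$ acts on $M$ as a nonzero central idempotent $\bar e$ of $T$. For every right $T\bar e$-module $X$, the $A$-module $X\ot_TM$ belongs to $B$ and has dimension $[\Gamma:\Sigma]\dim W\dim X$. Thus $c(B)$ divides $[\Gamma:\Sigma]\dim W\cdot c(T\bar e)$, and $c(T\bar e)$ divides $|\Sigma|$ by Lemma~\ref{lem:twisted}.
\end{proof}

\subsection{Restricted enveloping algebras}\label{subsec:lie}

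Let $p>0$ and let $\g$ be a restricted Lie algebra with basis $x_1,\dots,x_n$, where $n\geq1$. In the universal enveloping algebra $U=U(\g)$, the elements $z_i=x_i^p-x_i^{[p]}$ are central, primitive and algebraically independent. Moreover, $U$ is free of rank $p^n$ over the $p$-centre $Z=\kk[z_1,\dots,z_n]$, and $u(\g)=U/\m U$ with $\m=(z_1,\dots,z_n)$, see \cite{Zassenhaus, Jantzen}. The resulting family of reduced enveloping algebras is studied systematically in \cite{PS}. We need a version of it with coefficients.

Let $E$ be a left $u(\g)$-module algebra, and set $R=E\# U$. Each $z_i$ is primitive and acts as zero on $E$, so it commutes with $E$ in $R$. Hence $Z$ is central in $R$, the $Z$-module $R$ is finitely generated, and $R/\m R=E\# u(\g)$. For a simple $E$-module $W$, consider
\[
M=R\ot_EW\cong U\ot W.
\]
This $R$-module is free of rank $p^n\dim W$ over $Z$, and $M/\m M=\Ind W$. Let $F$ be the fraction field of $Z$.

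\begin{lemma}\label{lem:simple}
The $R\ot_ZF$-module $M\ot_ZF$ is simple.
\end{lemma}

\begin{proof}
A nonzero submodule of $M\ot_ZF$ meets $M$ in a nonzero $R$-submodule $N$. It suffices to show that $M/N$ is a torsion $Z$-module.

Let $(U_j)_{j\geq0}$ be the standard filtration of $U$, and set $M_j=U_j\ot W$. Then $\g M_j\subseteq M_{j+1}$ and, by \eqref{eq:comm}, $EM_j\subseteq M_j$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded space is $S(\g)\ot W$. Here $\g$ acts by multiplication on the first factor and, again by \eqref{eq:comm}, $E$ acts on the second factor only.

The map $E\to\End_\kk(W)$ is surjective because $W$ is simple. Hence the graded space associated with $N$ is a nonzero graded $S(\g)\ot\End_\kk(W)$-submodule of $S(\g)\ot W$. It therefore contains $hS(\g)\ot W$ for some nonzero homogeneous $h\in S(\g)$, and so
\[
\dim_\kk M_j/(N\cap M_j)=O(j^{n-1})\qquad\text{as }j\to\infty.
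\]
Suppose that the class of some $v\in M_i$ in $M/N$ is not a torsion element. Then the vectors $z_1^{b_1}\cdots z_n^{b_n}v$ with $p(b_1+\dots+b_n)\leq j-i$ are linearly independent in $M_j/(N\cap M_j)$. Their number is asymptotic to $j^n/(p^nn!)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lie}
Every restricted enveloping algebra satisfies \textup{(F)}.
\end{proposition}

\begin{proof}
Let $B=Ae$ be a block of $A=E\# u(\g)=R/\m R$, and let $W$ be a simple $E$-module with $e\Ind W\neq0$. By Lemma~\ref{lem:simple}, we can apply Proposition~\ref{prop:family} to $M$. It shows that $c(B)$ divides $p^n\dim W=\dim u(\g)\cdot\dim W$. This is \eqref{eq:goal}.
\end{proof}

\subsection{The divisibility theorem}

Every cocommutative Hopf algebra is the group algebra $\kk G=\mathcal O(G)^*$ of a finite group scheme $G$, and $|G|=\dim\kk G$ is the order of $G$. If $N$ is a normal subgroup scheme, then $\kk G$ is an extension of $\kk(G/N)$ by $\kk N$.

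\begin{theorem}\label{thm:coc}
Every cocommutative Hopf algebra satisfies \textup{(F)}.
\end{theorem}

\begin{proof}
We use induction on $|G|$. If $G$ is reduced, then $\kk G$ is the group algebra of a finite group and Proposition~\ref{prop:group} applies. Otherwise $p>0$, and the first Frobenius kernel $G_1$ is a nontrivial normal subgroup scheme with $\kk G_1\cong u(\operatorname{Lie}G)$, see \cite[Part I, \S9]{Jantzen}. Now $\kk G_1$ satisfies (F) by Proposition~\ref{prop:lie}, and so does $\kk(G/G_1)$ by induction. We conclude by Proposition~\ref{prop:ext}.
\end{proof}

\begin{definition}
We denote by $\mathcal S$ the smallest class of Hopf algebras which contains all cocommutative and all basic Hopf algebras and is closed under extensions.
\end{definition}

Recall from \cite{MW} that a Hopf algebra is \emph{lower semisolvable} if it has a subnormal series of Hopf subalgebras whose factors are commutative or cocommutative. \emph{Upper semisolvable} Hopf algebras are defined dually, through a series of quotients. Both kinds belong to $\mathcal S$, by induction on the length of the series. We can now state our main result.

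\begin{theorem}\label{thm:main}
Let $H$ be a Hopf algebra in $\mathcal S$; for instance, let $H$ be cocommutative, or lower or upper semisolvable. Then $H$ satisfies \textup{(F)} and \textup{(K)}. In particular, if $M_d(\kk)$ is a direct factor of $H$, then $d$ divides $\dim H$.
\end{theorem}

\begin{proof}
Property (F) follows from Theorem~\ref{thm:coc} and Propositions~\ref{prop:basic} and~\ref{prop:ext}. The remaining assertions follow from Remark~\ref{rmk:FK}.
\end{proof}

\begin{remark}
When $H$ is semisimple, every block is a matrix algebra over $\kk$. Theorem~\ref{thm:main} then says that the dimension of every simple module divides $\dim H$. For semisolvable $H$ this recovers the theorem of \cite{MW}, with no condition on the characteristic.
\end{remark}

\section{Examples and applications}\label{sec:app}

\subsection{Hopf algebra quotients}

Property (F) also gives information on Hopf algebras outside $\mathcal S$.

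\begin{proposition}\label{prop:quot}
Let $H\to Q$ be a surjection of Hopf algebras with $Q$ in $\mathcal S$.
\begin{itemize}
\item[$i)$] If the algebra $H^{\co Q}$ is basic, then the content of every block of $H$ divides $\dim Q$.
\item[$ii)$] If $H$ is an extension of $Q$ by a Hopf algebra satisfying \textup{(K)}, then $H$ satisfies \textup{(K)}.
\end{itemize}
\end{proposition}

\begin{proof}
The extension $H^{\co Q}\subseteq H$ is $Q$-cleft. By Theorem~\ref{thm:main} and Lemma~\ref{lem:cleft}, for each block $B$ of $H$ there is a block $C$ of $H^{\co Q}$ such that $c(B)$ divides $\dim Q\cdot c(C)$. In case $i)$ we have $c(C)=1$. In case $ii)$ the content $c(C)$ divides $\dim H/\dim Q$.
\end{proof}

\subsection{Finite group schemes}

The second item below is a modular counterpart of It\^o's theorem on character degrees. For related results in characteristic zero, see \cite{Jacoby}.

\begin{corollary}\label{cor:group}
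Let $G$ be a finite group scheme and let $B$ be a block of $\kk G$.
\begin{itemize}
\item[$i)$] The content $c(B)$ divides $|G|$. In particular, if $V$ is the only simple module in its block, for example if $V$ is simple and projective, then $\dim V$ divides $|G|$.
\item[$ii)$] If $N$ is a normal subgroup scheme all of whose simple modules are one-dimensional, for example a commutative or unipotent one, then $c(B)$ divides $|G/N|$.
\item[$iii)$] If $p>0$ and $G$ is infinitesimal, then $c(B)$ is a power of $p$ and $c(B)^2$ divides $|G|$. Hence, for every prime $\ell\neq p$, the block $B$ has a simple module of dimension prime to $\ell$.
\end{itemize}
\end{corollary}

\begin{proof}
Item $i)$ is part of Theorem~\ref{thm:main}. Item $ii)$ is Proposition~\ref{prop:quot} applied to $\kk G\to\kk(G/N)$. For $iii)$, note that $|G|$ is a power of $p$, and that $c(B)^2\leq\dim B\leq|G|$ by Lemma~\ref{lem:content}.
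\end{proof}

\begin{remark}
Matrix units survive extension of scalars. Therefore, if a finite-dimensional cocommutative Hopf algebra over an \emph{arbitrary} field has a nonzero direct factor $M_d(\Lambda)$, then $d$ divides its dimension.
\end{remark}

\begin{example}
For $p$ odd, the simple modules of $u(\mathfrak{sl}_2)$ have dimensions $1,2,\dots,p$, and only the first and the last of these numbers divide $p^3$. The Steinberg module forms a block of content $p$. Each of the other blocks has two simple modules, of dimensions $i$ and $p-i$, and so has content $1$. Thus Corollary~\ref{cor:group} cannot be strengthened to individual simple modules. For $p\geq5$, a block need not even contain one simple module whose dimension divides the order.
\end{example}

\subsection{Drinfeld doubles}

For a semisimple Hopf algebra $H$ in characteristic zero, the dimension of a simple module over the Drinfeld double $D(H)$ divides $\dim H$, and not merely $(\dim H)^2$, see \cite[Theorem 1.4]{EG}. The same sharper bound holds for the double $D(G)=D(\kk G)$ of a finite group scheme. This quasitriangular Hopf algebra is not semisimple when $p$ divides $|G|$, and its representations are described in \cite{AG}.

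\begin{corollary}\label{cor:double}
The content of every block of $D(G)$ divides $|G|$. In particular, so does the dimension of every simple projective $D(G)$-module.
\end{corollary}

\begin{proof}
As an algebra, $D(G)$ is the smash product $\mathcal O(G)\#\kk G$ for the conjugation action. The blocks of the commutative algebra $\mathcal O(G)$ have content $1$, so the claim follows from Theorem~\ref{thm:coc}.
\end{proof}

\subsection{Morita equivalent tensor categories}

We use the terminology of \cite[Chapter 7]{EGNO}. A finite tensor category $\mathcal D$ is Morita equivalent to $\Rep G$ if it is equivalent to the category of bimodules over an algebra $E$ in $\Rep G$ whose category $\mathcal M$ of right modules is an indecomposable exact module category. Such categories are among the group scheme theoretical categories of Gelaki \cite{Gelaki}. In characteristic zero, the next result is a special case of \cite[Theorem 1.5]{ENO}.

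\begin{theorem}\label{thm:morita}
Let $G$ be a finite group scheme and let $\mathcal D$ be a finite tensor category Morita equivalent to $\Rep G$. The Frobenius--Perron dimensions of the objects in any block of $\mathcal D$ are integers whose greatest common divisor divides $|G|$.
\end{theorem}

\begin{proof}
Let $E$ and $\mathcal M$ be as above. We first recall why
\begin{equation}\label{eq:FP}
\FPdim X=\dim X/\dim E\qquad(X\in\mathcal D).
\end{equation}
As $\mathcal M$ is exact, the functor $-\ot_EX$ is exact on $\mathcal M$. Hence $\varphi(N)=\dim N$ and $\varphi_X(N)=\dim(N\ot_EX)$ define linear forms on the Grothendieck group of $\mathcal M$. Both are eigenvectors, with eigenvalue $|G|$, for the action of the regular object $\kk G$. The matrix of this action has strictly positive entries, because $\mathcal M$ is exact and indecomposable, see \cite[\S7.6]{EGNO}. Since $\varphi$ is strictly positive, the Frobenius--Perron theorem gives $\varphi_X=\lambda(X)\varphi$ for a scalar $\lambda(X)$. Evaluating at $N=E$, we find $\lambda(X)=\dim X/\dim E$. By construction, $\lambda$ is a character of the Grothendieck ring of $\mathcal D$. It is positive on simple objects, so it equals $\FPdim$. This proves \eqref{eq:FP}. In particular, $\FPdim X$ is a rational algebraic integer, hence an integer.

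Next, $E$ is a right comodule algebra over the basic Hopf algebra $\mathcal O(G)$. A coinvariant central idempotent other than $0$ and $1$ would decompose $\mathcal M$. By Lemma~\ref{lem:orbit}, all blocks of $E$ are therefore isomorphic. Let $c$ be their common content. By Lemma~\ref{lem:content}, the integer $c^2$ divides $\dim E$, and every block of $E\ot E^{\op}$ has content $c^2$.

Since $\kk G$ is cocommutative, $E\ot E^{\op}$ is a $\kk G$-module algebra. As an abelian category, $\mathcal D$ is the category of modules over $(E\ot E^{\op})\#\kk G$. By Theorem~\ref{thm:coc}, the greatest common divisor of the numbers $\dim X$, for $X$ in a given block, divides $|G|c^2$. Hence it divides $|G|\dim E$, and the claim follows from \eqref{eq:FP}.
\end{proof}

\begin{corollary}
Every Hopf algebra obtained from a cocommutative one by a finite sequence of dualizations, Drinfeld twists and cocycle deformations satisfies \textup{(K)}.
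\end{corollary}

\begin{proof}
These operations preserve the dimension. Up to reversing the tensor product, they also preserve the Morita class of the category of modules, see \cite[\S7.12]{EGNO}. The reversal is harmless because $\Rep G$ is symmetric. The Frobenius--Perron dimension of a module over a Hopf algebra is its dimension over $\kk$, so Theorem~\ref{thm:morita} applies.
\end{proof}

\begin{remark}
It is natural to ask whether every finite-dimensional Hopf algebra satisfies (K). A first case not covered here is that of the triangular Hopf algebras attached to general finite supergroup schemes in odd characteristic. The proof of Lemma~\ref{lem:simple} does not carry over to a restricted Lie superalgebra, since its symmetric superalgebra has zero divisors.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} D.~Arreola and S.~Gelaki, \emph{On the Drinfeld double of a finite group scheme and its representation category}, arXiv:2603.29639, 2026.

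\bibitem{BM} R.~J.~Blattner and S.~Montgomery, \emph{A duality theorem for Hopf module algebras}, J. Algebra 95 (1985), 153--172.

\bibitem{DaiDong} L.~Dai and J.~Dong, \emph{On Kaplansky's sixth conjecture}, Rend. Semin. Mat. Univ. Padova 135 (2016), 1--20.

\bibitem{EG} P.~Etingof and S.~Gelaki, \emph{Some properties of finite-dimensional semisimple Hopf algebras}, Math. Res. Lett. 5 (1998), 191--197.

\bibitem{EGlift} P.~Etingof and S.~Gelaki, \emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic}, Internat. Math. Res. Notices (1998), no.~16, 851--864.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011), 176--205.

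\bibitem{Gelaki} S.~Gelaki, \emph{Module categories over affine group schemes}, Quantum Topol. 6 (2015), 1--37.

\bibitem{Jacoby} A.~Jacoby, \emph{Frobenius divisibility and Hopf centers}, arXiv:1704.04256, 2017.

\bibitem{Jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second ed., Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

\bibitem{Kaplansky} I.~Kaplansky, \emph{Bialgebras}, Lecture Notes in Mathematics, University of Chicago, 1975.

\bibitem{Lam} T.~Y.~Lam, \emph{A first course in noncommutative rings}, second ed., Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem{Montgomery} S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, American Mathematical Society, 1993.

\bibitem{MW} S.~Montgomery and S.~J.~Witherspoon, \emph{Irreducible representations of crossed products}, J. Pure Appl. Algebra 129 (1998), 315--326.

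\bibitem{Navarro} G.~Navarro, \emph{Characters and blocks of finite groups}, London Mathematical Society Lecture Note Series 250, Cambridge University Press, 1998.

\bibitem{PS} A.~Premet and S.~Skryabin, \emph{Representations of restricted Lie algebras and families of associative $\mathcal L$-algebras}, J. Reine Angew. Math. 507 (1999), 189--218.

\bibitem{Schneider} H.-J.~Schneider, \emph{Normal basis and transitivity of crossed products for Hopf algebras}, J. Algebra 152 (1992), 289--312.

\bibitem{Sommerhauser} Y.~Sommerh\"auser, \emph{On Kaplansky's conjectures}, in: Interactions between ring theory and representations of algebras, Lecture Notes in Pure and Applied Mathematics 210, Dekker, 2000, 393--412.

\bibitem{Zassenhaus} H.~Zassenhaus, \emph{The representations of Lie algebras of prime characteristic}, Proc. Glasgow Math. Assoc. 2 (1954), 1--36.

\end{thebibliography}

\end{document}
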